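\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\sv{\mathcal V}
\def\si{\mathcal I}
\def\FF{\mathbb F}
\def\ZZ{\mathbb Z}
\def\Sym{{\rm Sym}}

\begin{document}

\title{Unsolvability of the rank problem for Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The {\it rank} of a group is the least number of elements which generate it. We prove that no algorithm computes the rank of a Coxeter group from its diagram. This is already the case for two-dimensional Coxeter groups, and for word-hyperbolic Coxeter groups, with all edge labels equal to 2 or 3. The rank problem for two-dimensional Artin groups is unsolvable as well. In fact one may fix the diagram and let the label of a single edge vary. In the final section we determine, up to an additive constant, all the ways in which the rank can depend on a variable even label.
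\end{abstract}

\maketitle

\section{Introduction}

By a {\it diagram} $\sv$ we mean a finite simple graph, with vertex set $S$, each of whose edges $[st]$ carries an integer label $m_{st} \geq 2$. The {\it Artin group} of $\sv$ is
$$A(\sv)=\langle\, S \mid \underbrace{sts\cdots}_{m_{st}}=\underbrace{tst\cdots}_{m_{st}} \ \text{ for every edge } [st] \,\rangle,$$
and the {\it Coxeter group} $W(\sv)$ is the quotient of $A(\sv)$ by the relations $s^2=1$, $s\in S$. Thus commuting generators are joined by an edge labeled 2, and no relation is imposed on nonadjacent generators. For $T\subseteq S$, the subgroup $W_T$ generated by $T$ is the Coxeter group of the subdiagram induced by $T$ (see \cite{Da}). We call $W(\sv)$ and $A(\sv)$ {\it two-dimensional} if $W_T$ is infinite whenever $|T|\geq 3$. This holds, in particular, when $\sv$ is triangle-free.

The {\it rank} $d(G)$ of a group $G$ is the least size of a generating set for $G$. The rank of $W(\sv)$ can be smaller than $|S|$. For example, in
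$$\langle\, v,a,b \mid v^2,\ a^2,\ b^2,\ (va)^2,\ (ab)^3\,\rangle$$
we have $(bv)a(bv)^{-1}=aba$, so the two elements $a$ and $bv$ generate the group. One is led to ask how the rank can be found from the diagram. This is the {\it rank problem} for Coxeter groups.

If only Coxeter generating sets are allowed, the situation is well understood. Bahls \cite{Ba} studied their uniqueness up to diagram twisting in the two-dimensional case. Mihalik and Ratcliffe \cite{MiRa} showed how to read their possible sizes from the diagram. Recently Fioravanti \cite{Fi} proved M\"uhlherr's twist conjecture, which completed the solution of the isomorphism problem for Coxeter groups.

For arbitrary generating sets the answer is known in special cases. Carette and Weidmann \cite{CaWe} proved that $d(W(\sv))=|S|$ when every label is at least $6\cdot 2^{|S|}$. The same equality holds when the labels have a common prime divisor. The rank has also been computed when $|S|=3$, by Klimenko and Sakuma \cite{KlSa}, and for trees of dihedral groups, by Weidmann. (See \cite{CaWe} for an account of these results, and of the examples of Kaufmann and Zieschang and of Weidmann, in which a generator is saved in the manner shown above.) We will show that there can be no general solution.

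\begin{theorem}\label{main}
For none of the following classes is there an algorithm which computes the rank of a group from its diagram, even if every label is $2$ or $3$.

\vskip 1mm
\noindent {\rm 1.} \ Coxeter groups with triangle-free diagrams.

\noindent {\rm 2.} \ Word-hyperbolic Coxeter groups.

\noindent {\rm 3.} \ Artin groups with triangle-free diagrams.
\end{theorem}

Dimension two is the least possible, since a diagram without edges defines groups of rank $|S|$. Baumslag, Miller, and Short \cite{BMS} proved that the rank problem is unsolvable for word-hyperbolic groups, and part 2 strengthens their theorem.

It is not necessary to vary the underlying graph. A {\it marked diagram} $\sv$ is a diagram in which some edges are marked instead of labeled. For $m\geq 1$ we write $\sv(m)$ for the result of giving every marked edge the label $2m$. A set $P$ of positive integers is {\it divisor-closed} if it contains all positive divisors of its members.

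\begin{theorem}\label{onelabel}
Let $P$ be a recursively enumerable, divisor-closed set. There are an integer $n$ and a triangle-free marked diagram $\sv$, with one marked edge and all other labels $2$ or $3$, such that
$$d(W(\sv(m)))=d(A(\sv(m)))=\begin{cases} n & \text{if } m\in P,\\ n+1 & \text{if } m\notin P.\end{cases}$$
Instead of asking that $\sv$ be triangle-free, one may ask that every $W(\sv(m))$ be word-hyperbolic.
\end{theorem}

Both hypotheses on $P$ are necessary. A more complete statement (Theorem~\ref{functions}) is given in the final section.

Several known ideas enter the proofs. Our small generating sets are modeled on Mihailova's fiber products \cite{Mi}. To avoid direct products we use bipartite graphs of the kind employed by Lodha \cite{Lo} and Kropholler \cite{Kr}. The lower bound uses folding, in the tradition of Stallings \cite{St} and Weidmann \cite{We}. The encoding of a presentation by commuting involutions adapts constructions of Slofstra \cite{Sl1}, \cite{Sl2}; see \cite{DoSl} for a related Adian--Rabin theorem. The idea of supplying the input of a computation through a single relation $t^m=1$ is taken from Fu, Miller, and Slofstra \cite{FMS}. We prove the versions of these ideas that we need. The main new point is a construction of diagrams for which a generating set of a prescribed size can exist only if one of a very special form does.

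\section{Schemes and diagrams}

Here is the plan of the argument. We first convert a finite presentation into one of a restricted type, called a scheme. To a scheme we associate a diagram containing $k$ distinguished sets of vertices, called blocks, with an edge $[ab]$ attached to each block as in the example of the introduction. Two elements suffice to generate such an edge together with one word in its block. If the group of the scheme is trivial, $k$ suitable words yield all remaining vertices, and the rank is $2k$. Conversely, we show that a generating set of size $2k$ can be replaced by one of essentially this form, and that even the words are then forced. Such a set cannot generate if the scheme has what we call a model.

A {\it scheme} consists of a finite set $X$ of {\it letters}, together with

\vskip 1mm
\noindent 1. \ a set of two-element subsets of $X$, called {\it links}, one of which is marked while the others are labeled 2 or 3, and

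\noindent 2. \ a finite set of {\it rules}, each a word $x_1x_2^{-1}$ or $x_1x_2x_3^{-1}$ in distinct letters.
\vskip 1mm

For $m\geq1$ let $Q_m$ be the group generated by $X$ with the following relations. Each link contributes its Artin relation, the marked link being labeled $2m$. Each rule equals 1, and any two letters of the same rule commute. A {\it model} of $Q_m$ is a homomorphism $\mu:Q_m\to M$ to some group under which every letter has order exactly 2.

To each rule, and to each link labeled 3, assign the sum of its letters in the vector space $\FF_2^X$. The scheme is {\it independent} if this family of vectors is linearly independent. It is {\it sparse} if distinct links are disjoint and each rule shares at most one letter with any link or any other rule.

The two halves of our argument are as follows.

\begin{theorem}\label{reduction}
From a sparse independent scheme one can effectively construct an integer $n$ and marked diagrams $\sv$ and $\sv'$, each with one marked edge and all other labels $2$ or $3$, such that $\sv$ is triangle-free and every $W(\sv'(m))$ is word-hyperbolic. Moreover, if $K$ is the Artin or Coxeter group of $\sv(m)$ or $\sv'(m)$, then the following hold.

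\vskip 1mm
\noindent {\rm 1.} \ If $Q_m$ is the normal closure of $j\geq 0$ letters, then $d(K)\leq n+j$.

\noindent {\rm 2.} \ If $Q_m$ has a model, then $d(K)>n$.
\end{theorem}

\begin{theorem}\label{encoding}
Let $\Gamma=\langle \Sigma\mid R\rangle$ be a finite presentation with $s^2\in R$ for all $s\in\Sigma$, and let $\sigma,\tau,z\in\Sigma$ be distinct. Put $\Gamma_m=\langle \Sigma\mid R,(\sigma\tau)^{2m}\rangle$. One can effectively construct a sparse independent scheme such that the following hold for every $m$.

\vskip 1mm
\noindent {\rm 1.} \ $Q_m$ is the normal closure of one letter.

\noindent {\rm 2.} \ If $z=1$ in $\Gamma_m$, then $Q_m$ is trivial.

\noindent {\rm 3.} \ If no element of $\Sigma$ is trivial in $\Gamma_m$, then $Q_m$ has a model.
\end{theorem}

Theorem~\ref{reduction} is proven in Sections 3--5, and Theorem~\ref{encoding} in Section 6.

We will use freely the Kurosh subgroup theorem, Grushko's theorem $d(G*G')=d(G)+d(G')$, and basic Bass--Serre theory (see \cite{LySc}, \cite{Se}). We write $C_2$ for the group of order 2. A free product of finitely many copies of $C_2$ is residually finite, and therefore hopfian.

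Two vertices of a diagram are in the same {\it class} if they are joined by a path of edges with odd labels. The abelianization of the Coxeter group is the $\FF_2$-vector space on the set of classes. If $T$ is a union of classes, then killing the vertices in $T$ gives a retraction onto $W_{S\setminus T}$. We also note that the relation $sts=tst$ implies
\begin{equation}\label{braid}
t^{\epsilon}st^{-\epsilon}=s^{-\epsilon}ts^{\epsilon}\qquad(\epsilon=\pm1).
\end{equation}
Finally, we need the following result of Moussong (\cite{Mo}; see also \cite{Da}, Chapter 12).

\begin{theorem}\label{moussong}
A Coxeter group is word-hyperbolic if and only if its diagram has no induced subdiagram of irreducible affine type on three or more vertices, and no two disjoint commuting sets of vertices which both generate infinite subgroups.
\end{theorem}

\section{Building the diagrams}

Fix a sparse independent scheme. Choose a prime $N$ greater than $2|X|$ plus the number of rules, and pairwise disjoint two-element sets $Z_x\subseteq \FF_N\setminus\{0\}$, $x\in X$. In the affine plane $\FF_N^2$, let $\Pi_x$ be the set of points whose first coordinate lies in $Z_x$, and let $\Lambda_x$ be the set of lines whose slope lies in $Z_x$. Also choose distinct points $o_x$ and $o_r$ with first coordinate 0, one for each letter $x$ and each rule $r$. A line in $\Lambda_x$ passes through at most one of these last points.

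\begin{lemma}\label{connected}
For all $x,x'\in X$, the incidence graph on $\Pi_x\cup\Lambda_{x'}$ is connected.
\end{lemma}

\begin{proof}
Let $Z_x=\{\alpha,\alpha'\}$ and $Z_{x'}=\{\lambda,\lambda'\}$. Starting at $(\alpha,\beta)$, move along a line of slope $\lambda$ to first coordinate $\alpha'$, and return along a line of slope $\lambda'$. This adds $(\lambda-\lambda')(\alpha'-\alpha)\neq0$ to $\beta$. As $N$ is prime, all the points $(\alpha,\beta)$ lie in one component. This component contains every line of $\Lambda_{x'}$, and therefore every point of $\Pi_x$.
\end{proof}

We build $\sv$ in three stages.

\vskip 2mm
\noindent {\bf Letters and their copies.} \ Begin with the letters, joined by the links. For each rule $r$ and each letter $x$ of $r$, add a vertex $v_{r,x}$. Join it to $x$ by an edge labeled 3, and to the other letters of $r$ by edges labeled 2. Let $S_1$ be the set of vertices obtained so far.

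\vskip 2mm
\noindent {\bf Shadows.} \ For each letter $x$ add two vertices $p_x,q_x$, as well as all the points in $\Pi_x$ and all the lines in $\Lambda_x$. These are the {\it shadows} of $x$. Join each line $\ell$ by edges labeled 2 to the shadows which are points of $\ell$, to the letter $x$ if $o_x\in\ell$, and to every $v_{r,x}$ if $o_r\in\ell$. Each shadow $c$ has a {\it parent} $c^-$, defined by
$$p_x^-=x,\qquad q_x^-=p_x,\qquad c^-=p_x \ \ (c\in\Pi_x),\qquad c^-=q_x \ \ (c\in\Lambda_x).$$
A shadow is not adjacent to its parent.

\vskip 2mm
\noindent {\bf Blocks and tails.} \ Let $\si$ be the set of all rules and all shadows. To each $i\in\si$ we assign a {\it block} $T_i$:
$$T_r=\{v_{r,x}\mid x \text{ is a letter of } r\},\qquad T_c=\{c,c^-\}.$$
For each $i$ add vertices $a_i$ and $b_i$, joined to one another by an edge labeled 3. We call this edge the {\it tail} of $i$. Join $a_i$ to every vertex of $T_i$ by an edge labeled 2.

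\vskip 2mm

This completes $\sv$. Let $\sv'$ be obtained from $\sv$ by joining any two vertices of $T_r$ by an edge labeled 2, for every rule $r$. Let $\sv''$ be obtained by doing this for all the blocks $T_i$. Put $n=2|\si|$.

Each group $K$ in Theorem~\ref{reduction} is a quotient of $A(\sv(m))$ and maps onto $W(\sv''(m))$. It will therefore suffice to prove the upper bound for the former group and the lower bound for the latter.

\begin{lemma}\label{shape}
The diagram $\sv$ is triangle-free, and $W(\sv'(m))$ is word-hyperbolic for every $m$.
\end{lemma}

\begin{proof}
In $\sv$, all vertices of $T_r$ have the same set $U_r$ of neighbors, consisting of $a_r$, the letters of $r$, and the lines through $o_r$. No two members of $U_r$ are adjacent, since the scheme is sparse and no line contains both $o_r$ and some $o_x$. No two neighbors of $a_i$ are adjacent in $\sv$ either. The vertices $b_i$, $p_x$, $q_x$ are adjacent only to vertices $a_j$. A triangle in $\sv$ would thus consist of letters, points, and lines. Among these, a point is adjacent only to lines, a line is adjacent only to points and to at most one letter, and the links are disjoint. Hence there is no triangle.

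It follows that a complete subgraph of $\sv'$ with at least three vertices lies in $T_r\cup\{s\}$ for some rule $r$ and some $s\in U_r$. At most one of its labels is 3 and the others are 2, so it generates a finite subgroup. Thus every set of vertices which generates an infinite subgroup contains a nonadjacent pair. By Theorem~\ref{moussong} it is enough to show that $\sv'$ has no induced circuit of length 4.

Consider such a circuit. It avoids $b_i$, which has only one neighbor. If it passes through $a_i$, then the two neighbors of $a_i$ on it form a block $T_c$. This block contains some $p_x$ or $q_x$, so the fourth vertex is some $a_j$ with $j\neq i$ and $T_j\supseteq T_i$, which is impossible. So the circuit avoids all tails, and also all $p_x$ and $q_x$. It contains no point, for then two distinct lines would meet twice. It contains no line, since the neighbors of a line in $S_1$ are pairwise adjacent in $\sv'$. If it contains a vertex of $T_r$, the two neighbors of this vertex are letters of $r$, and the fourth vertex is either a letter linked to both or a member of $T_{r'}$ for another rule $r'$ containing both. Either case contradicts sparseness, as does a circuit made of letters alone.
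\end{proof}

We can now prove the first inequality of Theorem~\ref{reduction}.

\begin{proposition}\label{upper}
If $Q_m$ is the normal closure of $X_0\subseteq X$, then $A=A(\sv(m))$ is generated by $n+|X_0|$ elements.
\end{proposition}

\begin{proof}
For a shadow $c$ put $w_c=c(c^-)^{-1}$. For a rule $r$, let $w_r$ be the word $r$ with each letter $x$ replaced by $v_{r,x}$. Let $H$ be generated by $X_0$ and the $n$ elements $a_i$, $b_iw_i$ ($i\in\si$). As $w_i$ commutes with $a_i$, (\ref{braid}) gives
$$(b_iw_i)a_i(b_iw_i)^{-1}=a_i^{-1}b_ia_i.$$
So $H$ contains $b_i$ and $w_i$.

Let $A$ act on the right cosets of $H$, and write $*$ for the coset $H$. We must show that every vertex fixes $*$. Since every $w_c$ lies in $H$, we have $*c=*x$ for all shadows $c$ of $x$.

Let $F(X)$ be the free group on $X$. We claim that there is a map $\omega:F(X)\to H\backslash A$ with $\omega(1)=*$ and
\begin{equation}\label{omega}
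\omega(w)\,p=\omega(wx),\qquad \omega(w)\,\ell=\omega(xw)\qquad(p\in\Pi_x,\ \ell\in\Lambda_x).
\end{equation}
To construct it, let $w$ be a nonempty reduced word which ends with $x^\epsilon$ and begins with $y^\delta$. We show by induction on its length that the cosets
\begin{equation}\label{cosets}
\omega(wx^{-\epsilon})\,p^{\epsilon} \ \ (p\in\Pi_x),\qquad \omega(y^{-\delta}w)\,\ell^{\delta} \ \ (\ell\in\Lambda_y)
\end{equation}
all coincide, and we let $\omega(w)$ be their common value. By Lemma~\ref{connected} we need only compare the cosets belonging to an incident pair $p,\ell$, and these vertices commute. If $w$ has length 1, then $*p=*x=*\ell$, and multiplying by $p^{-1}\ell^{-1}$ gives $*\ell^{-1}=*p^{-1}$. If $w=y^\delta w'x^\epsilon$, then by induction the two cosets are $\omega(w')\ell^\delta p^\epsilon$ and $\omega(w')p^\epsilon\ell^\delta$, which are equal. Thus $\omega$ is defined. The first equation in (\ref{omega}) follows by applying (\ref{cosets}) to the longer of $w$ and $wx$, and the second follows in the same way.

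Let $\Omega$ be the image of $\omega$, and let $o$ be one of the points $o_x$, $o_r$. Every $\Lambda_y$ contains a line through $o$. So for each $w\in F(X)$ there is a word $g$ in the lines through $o$ such that $\omega(w')g=\omega(ww')$ for all $w'$. When $o=o_x$ this word commutes with $x$, and
$$\omega(w)\,x=*gx=*xg=\omega(x)\,g=\omega(wx).$$
Thus the letters preserve $\Omega$. The same computation shows that an element of $H$ which commutes with the lines through $o$ fixes $\Omega$ pointwise. This applies to every $x\in X_0$ and to every $w_r$.

Write $g\equiv g'$ if $g$ and $g'$ preserve $\Omega$ and act on it in the same way. Consider a rule $r$ with letters $x_1,\dots,x_l$, and write $w_r=v_1^{\epsilon_1}\cdots v_l^{\epsilon_l}$, where $v_i=v_{r,x_i}$. We show by induction on $i$ that $v_i\equiv x_i$. Put $g=v_i^{\epsilon_i}\cdots v_l^{\epsilon_l}$. Since $w_r\equiv1$ and $v_1,\dots,v_{i-1}$ preserve $\Omega$, we have $g\equiv(v_1^{\epsilon_1}\cdots v_{i-1}^{\epsilon_{i-1}})^{-1}$. Every $v_j$ with $j\neq i$ commutes with $x_i$. Hence
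$$x_i\equiv gx_ig^{-1}=v_i^{\epsilon_i}x_iv_i^{-\epsilon_i}=x_i^{-\epsilon_i}v_ix_i^{\epsilon_i},$$
and $v_i\equiv x_i$.

It follows that, as permutations of $\Omega$, the letters of $r$ commute and satisfy $r=1$. The relations given by the links hold already in $A$. The letters therefore define an action of $Q_m$ on $\Omega$ in which $X_0$ acts trivially, and so this action is trivial. Thus all letters fix $*$, and so do all the vertices $v_{r,x}$ and all shadows. We conclude that $H=A$.
\end{proof}

\section{Folding generating sets}

The lower bound requires two lemmas about groups acting on trees. The first is a variant of Grushko's theorem. (Compare \cite{St} and \cite{We}.)

\begin{lemma}\label{fold}
Let a group $K$ act on a tree $\mathcal T$ with at least one edge, preserving a proper $2$-coloring of its vertices, and suppose that all edge stabilizers are nontrivial. Suppose $K$ is generated by subgroups $L_1,\dots,L_j$, each fixing a vertex, and $f$ further elements. Then there are conjugates $L'_i$ of the $L_i$ and elements $x_1,\dots,x_f$ with the following properties.

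\vskip 1mm
\noindent {\rm 1.} \ The family $L'_1,\dots,L'_j,\langle x_1\rangle,\dots,\langle x_f\rangle$ generates $K$.

\noindent {\rm 2.} \ Some subfamily generates a group which fixes a vertex of $\mathcal T$ and contains a nontrivial element fixing an edge at that vertex.
\end{lemma}

\begin{proof}
We consider finite connected graphs $Y$ with the following data. Each vertex $u$ carries a vertex $\hat u$ of $\mathcal T$ and a finite list of subgroups of $K$ fixing $\hat u$. We let $H_u$ be the group generated by this list. Each oriented edge $e$ from $u$ to $v$ carries an element $g_e\in K$, with $g_{\bar e}=g_e^{-1}$, such that $g_e\hat v$ is adjacent to $\hat u$. The coloring ensures that $Y$ has no loops. A {\it path expression} is a product $h_0g_{e_1}h_1\cdots g_{e_t}h_t$, where $e_1,\dots,e_t$ is a path with vertices $u_0,\dots,u_t$ and $h_i\in H_{u_i}$. We call $Y$ {\it admissible} if

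\vskip 1mm
\noindent (a) \ the lists together consist of one conjugate of each $L_i$ and $f-b_1(Y)$ cyclic groups, where $b_1$ denotes the first Betti number, and

\noindent (b) \ every element of $K$ has a path expression along a closed path at some fixed vertex. (The choice of this vertex is immaterial.)
\vskip 1mm

Admissible graphs exist. Start with one vertex $u$. For each $L_i$, attach at $u$ a copy of the geodesic from $\hat u$ to a vertex fixed by $L_i$, with all $g_e=1$, and list $L_i$ at its end. For each further generator $x$, list $\langle x\rangle$ at $u$ if $x$ fixes $\hat u$. Otherwise attach a circuit which follows the geodesic from $\hat u$ to $x\hat u$, with $g_e=x$ on its last edge and $g_e=1$ on the others.

Two operations preserve admissibility. We may replace $g_e$ with $hg_e$, where $e$ starts at $u$ and $h\in H_u$. We may also {\it translate} a vertex $v$ by $g\in K$: replace $\hat v$ with $g\hat v$, conjugate the list at $v$ by $g$, and replace $g_e$ with $gg_e$ for each edge $e$ starting at $v$.

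Choose an admissible $Y$ with as few edges as possible. We claim that if $e\neq e'$ are edges from $u$ to $v$ and $v'$, then
\begin{equation}\label{folded}
hg_e\hat v\neq g_{e'}\hat v'\qquad\text{for all } h\in H_u.
\end{equation}
Suppose not. By the first operation we may take $h=1$. If $v\neq v'$, translate $v$ and $v'$ so that $g_e=g_{e'}=1$. Then $\hat v=\hat v'$, and we may identify $e$ with $e'$ and $v$ with $v'$, concatenating the two lists. This does not change $b_1(Y)$. If $v=v'$, then $g_e^{-1}g_{e'}$ fixes $\hat v$, and we may delete $e'$ and add $\langle g_e^{-1}g_{e'}\rangle$ to the list at $v$. In both cases we obtain an admissible graph with fewer edges. This proves (\ref{folded}).

Suppose that every $H_u$ acts freely on the edges at $\hat u$. Fix a vertex $u_0$ and an element $g\neq1$ which fixes an edge at $\hat u_0$, and take a path expression for $g$ at $u_0$ with $t$ minimal. Then $t>0$, as $g\notin H_{u_0}$. The vertices $h_0g_{e_1}\cdots h_{i-1}g_{e_i}\hat u_i$ form a closed path in $\mathcal T$, which must backtrack. Hence for some $i$ with $0<i<t$ we have
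$$g_{\bar e_i}\hat u_{i-1}=h_ig_{e_{i+1}}\hat u_{i+1}.$$
Now (\ref{folded}) gives $e_{i+1}=\bar e_i$, and freeness gives $h_i=1$. This contradicts the minimality of $t$.

So some $H_u$ contains a nontrivial element fixing an edge at $\hat u$. Translate the vertices other than $u$ so that $g_e=1$ on a spanning tree of $Y$. Then $K$ is generated by the listed groups and the $b_1(Y)$ elements carried by the remaining edges. This is the required family, and the list at $u$ is the required subfamily.
\end{proof}

The second lemma says that two generators spent on a tail can yield at most one nontrivial element of the group generated by its block.

\begin{lemma}\label{tail}
Let $V$ be a finite elementary abelian $2$-group, let $B=\langle a,b\mid a^2,b^2,(ab)^3\rangle$, and let
$$E=(V\times\langle a\rangle)*_{\langle a\rangle}B.$$
Let $\pi:E\to V$ and $\psi:E\to B$ be the retractions which kill $B$ and $V$, respectively. Suppose that $L\leq E$ contains a conjugate of $\gamma\in V\setminus\{1\}$.

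\vskip 1mm
\noindent {\rm 1.} \ If $L$ is cyclic, then $\psi(L)=1$.

\noindent {\rm 2.} \ If $d(L)\leq2$ and $\psi(L)$ is not cyclic, then $\pi(L)=\langle\gamma\rangle$.
\end{lemma}

\begin{proof}
After conjugating we may assume $\gamma\in L$.

1. \ The cyclic group $L$ is finite, so it is conjugate into one of the two factors. Since $\pi(L)\neq1$, this factor is $V\times\langle a\rangle$, which has exponent 2. Thus $L=\langle\gamma\rangle$.

2. \ Suppose $L$ contains no conjugate of $a$. Then $L$ acts on the Bass--Serre tree of $E$ with trivial edge stabilizers, so $L=F*L'$, where $F=L\cap(V\times\langle a\rangle)$. As $\psi(F)$ is cyclic, $L'\neq1$. By Grushko's theorem both $F$ and $L'$ are cyclic. But then $F=\langle\gamma\rangle$ and $\psi(L)=\psi(L')$ is cyclic, a contradiction.

Therefore the image of $L$ in the abelianization $V\times\langle a\rangle$ of $E$ contains both $\gamma$ and $a$. This image has order at most 4, so it equals $\langle\gamma,a\rangle$. Hence $\pi(L)=\langle\gamma\rangle$.
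\end{proof}

\section{The lower bound}

In this section we keep the notation of Section 3, and we fix $m$ and a model $\mu:Q_m\to M$.

Call a shadow {\it removable} if it is not one of the $p_x$. A {\it pruning} of $\sv''(m)$ is obtained by deleting some removable shadows (perhaps none), together with their tails. The indices of a pruning are the rules and the remaining shadows, and the block of such an index consists of the remaining vertices of its old block. The following proposition completes the proof of Theorem~\ref{reduction}.

\begin{proposition}\label{lower}
If $W$ is the Coxeter group of a pruning with $k$ indices, then $d(W)>2k$.
\end{proposition}

Fix a pruning, and let $\si$ now denote its set of indices. Let $G\leq W$ be generated by $S_1$ and the remaining shadows, and let $\pi:W\to G$ be the retraction which kills all tails. For $i\in\si$ put
$$V_i=\langle T_i\rangle,\qquad B_i=\langle a_i,b_i\rangle,\qquad E_i=\langle V_i,B_i\rangle,\qquad y_i=\prod_{s\in T_i}s.$$
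The group $V_i$ is nontrivial and elementary abelian, $B_i\cong\Sym(3)$, and $E_i$ is an amalgam of the form considered in Lemma~\ref{tail}.

\begin{lemma}\label{avoid}
Let $I\subseteq\si$, and let $H\leq G$ be generated by one conjugate of each $y_i$, $i\in I$. Then $H\neq G$. Moreover, if $l\in\si\setminus I$, then $H$ contains no conjugate of a nontrivial element of $V_l$.
\end{lemma}

\begin{proof}
Let $F$ be the free product of groups $\langle\bar x\rangle\cong C_2$, $x\in X$. Define $\theta:G\to M\times F$ as follows. Send $x$, all $v_{r,x}$, $p_x$, and the points of $\Pi_x$ to $(\mu(x),1)$. If $q_x$ has not been deleted, send it and the lines of $\Lambda_x$ to $(1,\bar x)$. If it has been deleted, send these lines to 1. The relations within $S_1$ are respected because $\mu$ is a model. Every other edge of the diagram of $G$ is labeled 2, and the images of its ends are equal or lie in different factors. So $\theta$ is a homomorphism.

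We have $\theta(y_i)=(\mu(x),\bar x)$ if $i=q_x$, and $\theta(y_i)=1$ for all other $i$. Thus $\theta(H)$ is generated by conjugates of $(\mu(x),\bar x)$ for, say, $j$ distinct letters $x$. Its projection $F'\leq F$ is generated by involutions, so by the Kurosh theorem it is a free product of copies of $C_2$. There are exactly $j$ copies, since $F'$ has $j$ generators and these are independent in the abelianization of $F$. By hopficity, the composition of surjections
$$\underbrace{C_2*\cdots*C_2}_{j}\longrightarrow\theta(H)\longrightarrow F'$$
is injective. Every involution in $\theta(H)$ is therefore conjugate to one of its $j$ generators, and so has {\it both} coordinates nontrivial.

In particular $H$ contains no letter, and $H\neq G$. If $\gamma\in V_l\setminus\{1,y_l\}$, then $\theta(\gamma)$ is $(\mu(x),1)$ or $(1,\bar x)$ for some letter $x$, so $H$ contains no conjugate of $\gamma$.

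It remains to exclude $\gamma=y_l$. For this it suffices to show that the $y_i$, $i\in\si$, are linearly independent in the abelianization of $G$. If a nonempty sum of these vectors involves shadow indices, choose one such index $c$ which is not the parent of another. Then the class $\{c\}$ occurs exactly once in the sum, which is thus nonzero. A nonempty sum involving only rules is nonzero because the scheme is independent: the span of the classes in $S_1$ is the quotient of $\FF_2^X$ by the vectors of the links labeled 3.
\end{proof}

The next lemma explains why the copies $v_{r,x}$ were introduced. They force the element obtained from the block of a rule to be the product of {\it all} its vertices.

\begin{lemma}\label{force}
Suppose $W$ is generated by $2k$ elements, two of which generate a subgroup $L\leq E_l$ with $\pi(L)=\langle\gamma\rangle$. Then either $\gamma=y_l$, or $l$ is a removable shadow and $\gamma=l$.
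\end{lemma}

\begin{proof}
The element $\gamma$ is the product of a subset of $T_l$. Let $s\in T_l$ be a vertex which lies in $S_1$ or is equal to $l$. It suffices to show that $s$ occurs in $\gamma$. Suppose that it does not.

If $s\in S_1$, let $C$ be the class of $s$. It consists of one letter, or of the two letters of a link labeled 3, together with their copies $v_{r,x}$. By sparseness, every edge within $C$ is labeled 3, and no block contains two vertices of $C$. Also, each vertex of $C$ lies in exactly one block. If instead $s=l$, let $C$ be the smallest set of remaining shadows which contains $s$ and contains $c$ whenever it contains $c^-$. The blocks meeting $C$ are then the $T_c$, $c\in C$.

In both cases $C$ is a union of classes, $T_l\cap C=\{s\}$, and exactly $t=|C|$ blocks meet $C$. Kill the tail of $l$ and all the vertices of $G$ outside of $C$. This kills $L$, so the quotient is generated by $2k-2$ elements. On the other hand, the quotient is the free product of $k-t$ copies of $\Sym(3)$ and the Coxeter group $W'$ generated by $C$ and $t-1$ tails. Grushko's theorem gives $d(W')\leq2t-2$.

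If $s=l$, then the diagram of $W'$ has $2t-1$ classes, a contradiction. Suppose $s\in S_1$, and let $D$ be the group of all maps $\xi\mapsto\pm\xi+\eta$ of $\FF_3^{2t-2}$. Any two distinct involutions of $D$ have a product of order 3. Send the $t$ vertices of $C$ and the $t-1$ vertices $b_i$ of $W'$ to the maps $\xi\mapsto-\xi+\eta$, where $\eta$ runs through 0 and a basis. Send each $a_i$ to the image of its unique neighbor in $C$. This defines a surjection $W'\to D$. However, any generating set of $D$ can be changed by Nielsen moves so that all but one of its members are translations, and these translations must span $\FF_3^{2t-2}$. So $d(D)\geq2t-1$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
Suppose that the proposition fails, and choose a pruning with $k$ minimal for which $W$ is generated by $2k$ elements. Say that a subgroup $L$ has {\it type $i$} if $d(L)\leq2$, $L$ is conjugate into $E_i$, and $\pi(L)$ is generated by a conjugate of $y_i$. This property is invariant under conjugation. Let $I\subseteq\si$ be maximal such that $W$ is generated by subgroups $L_i$ of type $i$, one for each $i\in I$, and $f=2(k-|I|)$ further elements $x_1,\dots,x_f$. The empty set has this property, so $I$ exists. Applying $\pi$ and Lemma~\ref{avoid}, we see that $I\neq\si$.

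Let $G_I$ be generated by $G$ and the $B_i$, $i\in I$. Then $W$ is the fundamental group of a star of groups, with central group $G_I$, outer groups $E_l$, and edge groups $V_l$, for $l\notin I$. Each $L_i$ fixes a vertex of the Bass--Serre tree. By Lemma~\ref{fold} we may assume that some subfamily of the $L_i$ and $\langle x_j\rangle$ generates a group $H$ which fixes a vertex and contains a nontrivial element fixing an edge at that vertex.

Killing $G_I$ gives a surjection $\psi$ from $W$ to the free product of the $B_l$, $l\notin I$. This free product has rank $f$, and $\psi$ kills every $L_i$. Consequently,
\begin{equation}\label{tight}
\text{any $t$ of the elements } \psi(x_1),\dots,\psi(x_f) \text{ generate a group of rank } t.
\end{equation}

\noindent {\bf Case 1.} \ The stabilizer of the vertex is conjugate to $G_I$. Then $\psi(H)=1$, so by (\ref{tight}) the subfamily consists only of groups $L_i$. But $\pi(H)$ contains a conjugate of a nontrivial element of some $V_l$, $l\notin I$. This contradicts Lemma~\ref{avoid}.

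\vskip 2mm
\noindent {\bf Case 2.} \ The stabilizer is conjugate to $E_l$, where $l\notin I$. After conjugating the whole family we have $H\leq E_l$, and $H$ contains an $E_l$-conjugate of some $\gamma\in V_l\setminus\{1\}$. The subfamily contains no $L_i$, for otherwise $V_l$ would contain a conjugate of $y_i$, contrary to Lemma~\ref{avoid}. So $H$ is generated by $t\geq1$ of the elements $x_j$, and $\psi(H)\leq B_l$ has rank $t$ by (\ref{tight}). Thus $t\leq2$. The first part of Lemma~\ref{tail} rules out $t=1$, and the second part then gives $\pi(H)=\langle\gamma\rangle$.

We now apply Lemma~\ref{force}. If $\gamma=y_l$, then $H$ has type $l$, contradicting the maximality of $I$. Otherwise $\gamma=l$ is a removable shadow. Killing $l$ and its tail then kills $H$. This yields a pruning with $k-1$ indices whose group is generated by $2k-2$ elements, contradicting the minimality of $k$.
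\end{proof}

\section{Encoding a presentation}

We turn to Theorem~\ref{encoding}. Since the generators of $\Gamma$ have square 1, we may assume that $R$ consists of nonempty positive words. The first step replaces these by relations among commuting involutions. It follows the method of \cite{Sl1} and \cite{Sl2}; the relations (\ref{square}) below are a form of the Mermin--Peres magic square.

\begin{lemma}\label{local}
One can effectively construct a finite presentation $\langle Y\mid R'\rangle$ with $\Sigma\subseteq Y$, and distinct $y_0,y_1\in Y\setminus\Sigma$, with the following properties. The set $R'$ contains $zy_0y_1$ and all $y^2$, $y\in Y$, and each of its members has the form $yy'$, $yy'y''$, or $(yy')^2$. Moreover, if $\Delta_m=\langle Y\mid R',(\sigma\tau)^{2m}\rangle$, then

\vskip 1mm
\noindent {\rm 1.} \ if $z=1$ in $\Gamma_m$, then $y_0=1$ in $\Delta_m$, and

\noindent {\rm 2.} \ if no element of $\Sigma$ is trivial in $\Gamma_m$, then no element of $Y$ is trivial in $\Delta_m$.
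\end{lemma}

\begin{proof}
All generators will have square 1. So a relation $y''=yy'$ may be written as the relator $yy'y''$, and it implies that its three generators commute.

Begin with $\Sigma$ and two new generators, $u$ and $f=f_\emptyset$. Let $\mathcal P$ be the set of nonempty prefixes of words in $R$; note that $\Sigma\subseteq\mathcal P$. For each $ws\in\mathcal P$, where $s\in\Sigma$, add new generators $f_{ws}$, $c=c_{ws}$, $u'$, and $t_1,\dots,t_6$, all depending on $ws$. Writing $y=f_w$, impose the relations
\begin{equation}\label{square}
\begin{gathered}
t_1=su,\qquad t_2=yu',\qquad t_3=su',\qquad t_4=yu,\\
t_5=t_1t_2,\qquad t_6=t_3t_4,\qquad c=t_5t_6,\qquad f_{ws}=cy.
\end{gathered}
\end{equation}
The first row makes $u$ and $u'$ commute with $s$ and $y$. Hence $t_5=(sy)(uu')$ and $t_6=(sy)(u'u)$, so $c=(sy)^2$ and $f_{ws}=sys$. By induction, $f_w=w^{-1}fw$.

Next, for each $s\in\Sigma$ add a generator $s^*$ and the relation $s^*=sc_s$, so that $s^*=fsf$. Finally, impose
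$$(s^*s')^2=1 \ \ (s,s'\in\Sigma),\qquad f_\rho=f \ \ (\rho\in R).$$
Put $y_0=c_z=(zf)^2$ and $y_1=z^*$.

1. \ Let $K=\langle\Sigma\rangle\leq\Delta_m$. Then $fKf$ commutes with $K$. Every $\rho\in R$ commutes with $f$, so $\rho=f\rho f$ is central in $K$. Thus $\langle R\rangle$ is normal in $K$, and $K/\langle R\rangle$ is a quotient of $\Gamma_m$. If $z=1$ in $\Gamma_m$, then $z\in\langle R\rangle$. So $z$ commutes with $f$, and $y_0=1$.

2. \ Let $M_1=(\Gamma_m\times\Gamma_m)\rtimes\langle f\rangle$, where the involution $f$ exchanges the factors, and place $\Sigma$ in the first factor. Define $f_w=w^{-1}fw$ and $s^*=fsf$. Each $y=f_w$ exchanges the two factors, so $c=(sy)^2=s\cdot ysy$ has order 2 and commutes with $s$ and $y$. The relations $(s^*s')^2=1$ and $f_\rho=f$ hold in $M_1$.

Now embed $M_1$ diagonally in $M_2=(M_1\times M_1)\rtimes\langle u\rangle$, where the involution $u$ exchanges the factors. Put $u'=(c,1)$, and define the $t_i$ by (\ref{square}). Then $u$ and $u'$ commute with $s$ and $y$, and $(uu')^2=(u'u)^2=c$. It follows that every $t_i$ has square 1 and that all the relations (\ref{square}) hold. The elements $t_1,t_4,t_5,t_6$ lie outside $M_1\times M_1$, while $t_2$ and $t_3$ have second coordinates $y$ and $s$. We have thus defined a homomorphism $\Delta_m\to M_2$ which kills no generator.
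\end{proof}

The relators in $R'$ are far from being independent modulo 2. To repair this, we retain only one of them and merely require the others to be central.

\begin{proof}[Proof of Theorem~\ref{encoding}]
Our letters are the elements of $Y$, a letter $e$, a letter $\tilde y$ for each $y\in(Y\cup\{e\})\setminus\{y_0\}$, and letters $e_{\rho,1},\dots,e_{\rho,l}$ for each relator $\rho=\rho_1\cdots\rho_l$ in $R'$ (where $\rho_i\in Y$). Write $e_{\rho,0}=e$, and let
$$X_1=Y\cup\{\tilde y\mid y\in Y\setminus\{y_0\}\}.$$
The links and rules are as follows.

\vskip 1mm
\noindent (a) \ The marked link is $\{\sigma,\tau\}$.

\noindent (b) \ For each letter $\tilde y$ there are links $\{y_0,\tilde y\}$ and $\{\tilde y,y\}$, labeled 3.

\noindent (c) \ The letter $e$, and the last letter $e_{\rho,l}$ for each $\rho$, are joined to every member of $X_1$ by links labeled 2.

\noindent (d) \ The rules are $zy_0y_1^{-1}$ and all words $e_{\rho,i-1}\,\rho_i\,e_{\rho,i}^{-1}$.
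\vskip 1mm

This scheme is independent. Indeed, the links in (b) form a tree, so their vectors are independent, and each has even weight. The vector of $zy_0y_1^{-1}$ has odd weight. Each further rule, taken in order, involves a new letter $e_{\rho,i}$.

By (b) and (\ref{braid}), every letter other than the $e_{\rho,i}$, $i\geq1$, is conjugate to $y_0$ in $Q_m$. By (d), the $e_{\rho,i}$ are products of such letters. So $Q_m$ is the normal closure of $y_0$.

Suppose $z=1$ in $\Gamma_m$, and let $K=\langle X_1\rangle\leq Q_m$. For $\rho\in R'$ the rules give $\rho=e^{-1}e_{\rho,l}$, so $\rho$ is central in $K$ by (c). In $K/\langle R'\rangle$ the elements of $Y$ satisfy $R'$ and $(\sigma\tau)^m=(\tau\sigma)^m$, and hence all the relations of $\Delta_m$. By Lemma~\ref{local}, $y_0$ lies in $\langle R'\rangle$, and so it is central in $K$. All members of $X_1$ are conjugate to $y_0$ in $K$, so all are equal to $y_0$. The rule $zy_0y_1^{-1}$ now gives $y_0=1$. Hence $Q_m$ is trivial.

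Suppose instead that no element of $\Sigma$ is trivial in $\Gamma_m$. Then every element of $Y$ has order 2 in $\Delta_m$. We enlarge this group by means of the following observation. Let $y_0$ and $y$ be involutions, perhaps equal, in a group $M$. The group $\langle y_0,y\rangle$ is the Coxeter group of a diagram with one or two vertices. Join a new vertex $\tilde y$ to these by edges labeled 3, and amalgamate the resulting Coxeter group with $M$ along $\langle y_0,y\rangle$. We obtain a group containing $M$ and an involution $\tilde y$ which satisfies the relations in (b).

Starting from $\Delta_m$, adjoin in this way all the $\tilde y$ in $X_1$. Then take the direct product with $\langle e\rangle\cong C_2$, and then adjoin $\tilde e$. Set $e_{\rho,i}=e\rho_1\cdots\rho_i$. The generators occurring in a relator $\rho\in R'$ commute pairwise in $\Delta_m$. So $e_{\rho,i}$ has order exactly 2, the letters of each rule commute, and $e_{\rho,l}=e$. All the relations of $Q_m$ hold, and we have a model.

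It remains to make the scheme sparse. Replace each occurrence of a letter $x$ in a link or rule by a new letter $x'$, and add the rule $x'x^{-1}$. This changes neither $Q_m$ nor the set of its elements which are represented by letters. Independence is preserved, since each added rule involves its own new letter and the old vectors are recovered modulo the added ones. The old links and rules are now pairwise disjoint, and an added rule shares at most one letter with any link or other rule.
\end{proof}

\section{Putting the pieces together}

Every finitely presented group embeds in a finitely presented group generated by finitely many elements of order 2. To see this, amalgamate along each nontrivial generator a finite or infinite dihedral group whose rotation subgroup it generates.

\begin{proof}[Proof of Theorem~\ref{main}]
By the Novikov--Boone theorem (see \cite{LySc}) and the remark above, there is a finitely presented group $D$, generated by elements of order 2, whose word problem is unsolvable. Given a word $w$ in these generators, form $\Gamma$ from $D$ by adding generators $\sigma,\tau,q,z$, each with square 1, and the relation $z=qwqw^{-1}$.

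If $w=1$ in $D$, then $z=1$ in $\Gamma_1$. If $w\neq1$, map $\Gamma_1$ to $(C_2\wr D)\times C_2\times C_2$. Here $q$ goes to the generator of the copy of $C_2$ indexed by $1\in D$, and $\sigma,\tau$ go to the generators of the last two factors. No generator of $\Gamma$ is killed.

Apply Theorem~\ref{encoding} and then Theorem~\ref{reduction}, with $m=1$. From $w$ we compute an integer $n$ and diagrams $\sv(1)$, $\sv'(1)$ with labels 2 and 3. Each of $W(\sv(1))$, $W(\sv'(1))$, and $A(\sv(1))$ has rank at most $n$ if and only if $w=1$ in $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{onelabel}]
Consider the recursively presented group
$$D_0=\langle\, g,h,J\mid [h,g^jhg^{-j}]=J \ \ (j\in P)\,\rangle,$$
and put $U_m=\langle h,g^m\rangle$. The exponent sum in $g$ shows that $g$ has infinite order and that $U_m\cap\langle g\rangle=\langle g^m\rangle$. We claim that
\begin{equation}\label{member}
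J\in U_m \ \Longleftrightarrow \ m\in P.
\end{equation}
If $m\in P$ this is clear. For the converse, we use a group of the type introduced by P.~Hall \cite{Ha}. The bilinear cocycle $(\xi,\eta)\mapsto\sum_{i-j\in P}\xi_i\eta_j$ defines a central extension $E$ of $\bigoplus_{\ZZ}\FF_2$ by $\langle J\rangle\cong C_2$. The basis vectors lift to involutions $h_i$, with $[h_i,h_j]=J$ if $|i-j|\in P$ and $[h_i,h_j]=1$ otherwise. Let $g$ act on $E$ by the shift. Then $D_0$ maps to $E\rtimes\langle g\rangle$, with $h\mapsto h_0$. If $m\notin P$, then no multiple of $m$ lies in $P$, so the $h_{mi}$ commute and generate a subgroup not containing $J$. This subgroup is the intersection of $E$ with the image of $U_m$, which proves (\ref{member}).

By Higman's theorem \cite{Hi}, every finitely generated, recursively presented group embeds in a finitely presented group. So $D_0$ embeds in a finitely presented group $D$ generated by elements of order 2. Form $\Gamma$ from $D$ by adding generators $\sigma,\tau,q,z$, each with square 1, and the relations
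$$[\sigma,g]=[\tau,g]=[q,h]=[q,gt]=1,\qquad z=qJqJ^{-1},$$
where $t=(\sigma\tau)^2$. In $\Gamma_m$ we have $(gt)^m=g^m$, so $q$ commutes with $U_m$. If $m\in P$, it follows that $z=1$ in $\Gamma_m$.

Now let $m\notin P$. Consider
$$K=D*_{\langle g\rangle}\bigl(\langle g\rangle\times\langle\sigma,\tau\mid\sigma^2,\tau^2,(\sigma\tau)^{2m}\rangle\bigr)$$
and its subgroup $U=\langle h,gt\rangle=\langle U_m,gt\rangle$. Both $U_m$ and $\langle gt\rangle$ meet $\langle g\rangle$ in $\langle g^m\rangle$. The normal form theorem for amalgams therefore gives $U\cap D=U_m$, and $J\notin U$ by (\ref{member}). Map $\Gamma_m$ to $\bigl(\bigoplus_{K/U}C_2\bigr)\rtimes K$, sending $q$ to the generator indexed by the coset $U$. Then $z$ goes to the product of the generators indexed by the distinct cosets $U$ and $JU$. So no generator of $\Gamma$ is trivial in $\Gamma_m$.

By Theorems~\ref{encoding} and \ref{reduction}, the Artin and Coxeter groups of $\sv(m)$ and $\sv'(m)$ have rank at most $n$ when $m\in P$, and rank exactly $n+1$ when $m\notin P$. Their rank is never less than $n$, since they map onto the free product of the $n/2$ copies of $\Sym(3)$ given by the tails.
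\end{proof}

If we allow several marked edges, we obtain a complete description of the functions which arise.

\begin{theorem}\label{functions}
For an integer-valued function $\phi$ on the positive integers, the following are equivalent.

\vskip 1mm
\noindent {\rm 1.} \ For some marked diagram $\sv$, the difference $d(W(\sv(m)))-\phi(m)$ is constant.

\noindent {\rm 2.} \ For some marked diagram $\sv$, the difference $d(A(\sv(m)))-\phi(m)$ is constant.

\noindent {\rm 3.} \ The function $\phi$ is bounded, $\phi(m')\leq\phi(m)$ whenever $m'$ divides $m$, and each set $\{m\mid\phi(m)\leq j\}$ is recursively enumerable.
\vskip 1mm

\noindent When these conditions hold, $\sv$ can be chosen to be triangle-free.
\end{theorem}

\begin{proof}
Assume 1 or 2. The rank is at most the number of vertices. If $m'$ divides $m$, the group of $\sv(m')$ is a quotient of that of $\sv(m)$. If a finitely presented group is generated by $j$ elements, this can be confirmed by a search through $j$-tuples of words and consequences of the relations. So 3 holds.

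Assume 3. After adding a constant we have $0\leq\phi\leq b$ for some $b$. For $0\leq j\leq b$, apply Theorem~\ref{onelabel} to the set $\{m\mid\phi(m)\leq j\}$, obtaining an integer $n_j$ and a triangle-free marked diagram $\sv_j$. Let $\sv$ be the disjoint union of the $\sv_j$. By Grushko's theorem, both groups of $\sv(m)$ have rank $n_0+\cdots+n_b+\phi(m)$.
\end{proof}

Our methods leave two questions open. The integer $n$ in Theorem~\ref{onelabel} is large, and we do not know whether one can recognize the Coxeter groups of rank 2. Also, the word-hyperbolic groups above contain finite subgroups $W_T$ with $|T|=4$. We do not know whether the rank is computable for Coxeter groups which are both two-dimensional and word-hyperbolic.

\end{document}
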